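\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ga}{\gamma}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\da}{\delta}
\newcommand{\ea}{\epsilon}
\newcommand{\sa}{\sigma}
\newcommand{\pl}{\partial}
\newcommand{\br}{\bar\rho}
\newcommand{\R}{\bar R}
\newcommand{\X}{\mathbb X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathscr E}

\begin{document}
\begin{center}
{\large\bf Sharp Asymptotic Stability of the Lane-Emden Solutions\\ for Viscous Gaseous Stars with Arbitrary Power-Law Viscosities}
\end{center}
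\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study spherically symmetric motions of a gaseous star with pressure $\rho^\ga$ and viscosities proportional to $\rho^\ta$. The Lane-Emden solutions are proved to be nonlinearly asymptotically stable for every $\ga>4/3$ and every $\ta\ge0$, even if one of the two viscosities vanishes. For $\ta<\ga$ the vacuum boundary converges at the rate $t^{-(\ga-1)/(\ga-\ta)}$. We compute the leading term, and we also obtain the optimal rates for the velocity, its gradient and the density. For $\ta\ge\ga$ the convergence is exponential. The theorem of Luo, Xin and Zeng, proved for $4/3<\ga<2$ and $0<\ta\le\ga/2$, holds in its original class of data exactly when $\ta\le\ga$. For $\ta>\ga$ that class contains data with no solution, and we prove stability for data that are small in a higher order norm.
\end{abstract}

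\section{Introduction}
A self-gravitating viscous gas which fills a domain $\Omega(t)\subset\mathbb R^3$ and is surrounded by vacuum obeys
\begin{equation}\label{nsp}
\left\{\begin{aligned}
&\rho_t+{\rm div}(\rho{\bf u})=0,\qquad (\rho{\bf u})_t+{\rm div}(\rho{\bf u}\otimes{\bf u})+{\rm div}\,\mathfrak S=-\rho\nabla\Psi&&\text{in }\Omega(t),\\
&\rho=0,\qquad \mathfrak S{\bf n}={\bf 0}&&\text{on }\pl\Omega(t),
\end{aligned}\right.
\end{equation}
and the boundary moves with the fluid. Here $\rho>0$ is the density, $\bf u$ the velocity, $\bf n$ the outer normal, $\Psi=-|{\bf x}|^{-1}*\rho$ the gravitational potential, and
$$\mathfrak S=\rho^\ga I_3-\nu_1\rho^\ta\big(\nabla{\bf u}+\nabla{\bf u}^t-\tfrac23({\rm div}\,{\bf u})I_3\big)-\nu_2\rho^\ta({\rm div}\,{\bf u})I_3 .$$
We consider spherically symmetric motions, for which $\Omega(t)$ is a ball of radius $R(t)$ and ${\bf u}=u(r,t){\bf x}/r$. Throughout the paper the only assumptions on the parameters are
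\begin{equation}\label{par}
\ga>4/3,\qquad \ta\ge0,\qquad \nu_1,\nu_2\ge0,\qquad \nu:=\tfrac43\nu_1+\nu_2>0 .
\end{equation}
The equilibria of \eqref{nsp} are the Lane-Emden solutions. They have a physical vacuum boundary: $\rho^{\ga-1}$ vanishes there with a finite nonzero slope.

The nonlinear asymptotic stability of these equilibria was proved by Luo, Xin and Zeng for $4/3<\ga<2$ and $\nu_1,\nu_2>0$, first for $\ta=0$ in \cite{LXZ0} and then for $0<\ta\le\ga/2$ in \cite{LXZ}. For constant viscosities it was later extended to all $\ga>4/3$ and to white dwarfs by Luo, Wang and Zeng \cite{LWZ}, and to linearly stable stars with general pressure laws by Cheng, Lin and Wang \cite{CLW}. For degenerate viscosities we know of no stability theorem beyond the range of \cite{LXZ}. The decay estimates in these works are algebraic upper bounds.

We prove stability in the whole range \eqref{par} and determine how fast the star relaxes. Near the surface, the gas relaxes at the rate $\rho^{\ga-\ta}$, the ratio of pressure to viscosity. If $\ta<\ga$, a layer of width $t^{-(\ga-1)/(\ga-\ta)}$ has not yet relaxed at time $t$, and this layer dictates all the rates. If $\ta\ge\ga$ there is no such layer. If $\ta>\ga$, however, the viscosity is too weak at the surface to keep the velocity Lipschitz for the data of \cite{LXZ}.

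Three ingredients come from \cite{LXZ}: the expression of gravity through the equilibrium pressure, the positivity of the resulting quadratic form for $\ga>4/3$, and an identity which turns the viscous force into a time derivative. For $\ta\le\ga$ we replace the weighted energy method by a resolvent estimate in a Lipschitz norm, uniform in both small and large frequencies. The localization used for large frequencies is modelled on Stewart \cite{St}. Maximal regularity in time-weighted H\"older spaces (cf.\ \cite{Lu}) and Angenent's parameter trick \cite{An} then give a global solution which is holomorphic in a sector of complex times. The sharp decay follows from Cauchy's estimates and the static equation. For $\ta>\ga$ we treat the system as a wave equation with degenerate Kelvin-Voigt damping, and use the frequency domain method familiar from that subject (cf.\ \cite{Pr,LLZ}).

We close with some related works. Weak solutions and the convergence of their velocity were studied by Zhang and Fang \cite{ZF}, under restrictions on $\ta$ and $\nu_2/\nu_1$. Local existence was proved in \cite{Ja} for $\ta=0$ and in \cite{WZZ1} for $0<\ta<1$. Wang, Zhang and Zhu \cite{WZZ2} recently obtained global classical solutions for large radial data when $13/18<\ta<1$, $4/3<\ga<6\ta-3$ and the Bresch-Desjardins relation holds; the bounds in their theorem depend on the length of the time interval. For $\ga=4/3$ and $\nu_2=0$, the stability of expanding stars is proved in \cite{Cao}. Large and non-radial perturbations are not treated in the present paper.

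\section{Main Results}
Let $\br$ be a Lane-Emden density, with radius $\R$ (cf.\ \cite{Ch}). It is smooth and decreasing on $[0,\R)$, and
\begin{equation}\label{le}
(\br^\ga)_x=-x\phi\br,\qquad \phi=4\pi x^{-3}\int_0^x\br(x')x'^2dx',\qquad \br^{\ga-1}\asymp\R-x .
\end{equation}
The function $\phi$ is positive and strictly decreasing on $[0,\R]$. Let the initial density $\rho_0$ have the same mass as $\br$. We label by $x\in[0,\R]$ the sphere which encloses the mass that $\br$ has in $\{|{\bf x}|<x\}$, and denote its radius by $r(x,t)$. Set
$$v=r_t,\qquad \xi=r/x,\qquad J=\xi^2r_x .$$
Then $\rho=\br/J$, $u=v$ and $R(t)=r(\R,t)$. As in \cite{LXZ}, problem \eqref{nsp} becomes
\begin{equation}\label{lag}
\left\{\begin{aligned}
&\br\xi^{-2}v_t-\xi^{-4}(\br^\ga)_x=\Sigma_x+4\nu_1\rho^\ta(v/r)_x,\qquad \Sigma:=\rho^\ta(\nu J_t/J-4\nu_1v/r)-\rho^\ga,\\
&r(0,t)=0,\qquad\Sigma(\R,t)=0,\qquad (r,v)(x,0)=(r_0,v_0)(x).
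\end{aligned}\right.
\end{equation}
Integrals without limits are over $(0,\R)$.

\begin{defi}\label{def}
A solution of \eqref{lag} on $[0,T]$ is a function $r$ with $r,v\in L^\infty(0,T;W^{1,\infty})$, $r(0,t)=0$ and $\inf r_x>0$, which takes the initial data and satisfies
$$\frac d{dt}\int x^2\br v\varphi\,dx+\int\Big\{\rho^\ta\Big[\nu\frac{J_t}J(r^2\varphi)_x-4\nu_1(rv\varphi)_x\Big]-\rho^\ga(r^2\varphi)_x+\br^\ga\Big(\frac{x^4\varphi}{r^2}\Big)_x\Big\}dx=0$$
in the sense of distributions in $t$, for every Lipschitz $\varphi$ with $\varphi(0)=0$.
\end{defi}

Let $Y$ be the space of Lipschitz functions with $w(0)=0$ and finite norm
$$\|w\|_Y=\|w_x\|_{L^\infty}+\|x^{-1/2}(w_x-w/x)\|_{L^\infty}.$$
The second term matters only at the origin. The functional used in \cite{LXZ} is
$$\sE(t)=\|(r_x-1,v_x)\|_{L^\infty}^2+\|\br^{\ga-1/2}(\xi_x,r_{xx})\|_{L^2}^2+\|\br^{1/2}v_t\|_{L^2}^2,$$
where $v_t(\cdot,0)$ is determined by the equation and the boundary conditions in \eqref{lag}. The constants $C,c,\ea_0>0$ below depend only on $\br$ and the parameters in \eqref{par}.

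\begin{thm}\label{thm1}
Let $0\le\ta\le\ga$. If $\ea:=\|r_0-x\|_Y+\|v_0\|_Y\le\ea_0$, then \eqref{lag} has a unique global solution. It is analytic in $t>0$ with values in $Y$, and
\begin{equation}\label{basic}
\|r(\cdot,t)-x\|_Y+(1+t)\|v(\cdot,t)\|_Y\le C\ea .
\end{equation}
If $\sE(0)$ is sufficiently small, then $\ea^2\le C\sE(0)$ and the solution is strong: $r$ and $v$ belong to $L^\infty_{loc}([0,\infty);H^2_{loc}([0,\R)))$, $\br^{1/2}v\in C^1([0,\infty);L^2)$, and $\sE(t)\le C\sE(0)$ for all $t\ge0$.
\end{thm}

To state the rates, we set $n=1/(\ga-1)$ and, for $\ta<\ga$,
$$p=\frac{\ga-1}{\ga-\ta},\qquad \ell=\ell(t)=(1+t)^{-p}.$$

\begin{thm}\label{thm2}
The solution of Theorem \ref{thm1} has the following properties.

{\rm(i)} If $\ta=\ga$, then $\|r-x\|_Y+\|v\|_Y\le C\ea e^{-ct}$.

{\rm(ii)} If $\ta<\ga$, then
\begin{equation}\label{point}
|r_x-1|+|r/x-1|+(1+t)(|v_x|+|v/x|)\le C\ea\Big\{e^{-c\br^{\ga-\ta}t}+\frac{\ell^{n+2}}{(\R-x+\ell)^{n+1}}\Big\}.
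\end{equation}
In particular, uniformly in $x$,
\begin{equation}\label{rates}
\begin{aligned}
|r/x-1|&\le C\ea(1+t)^{-p},&\qquad |u/r|&\le C\ea(1+t)^{-1-p},\\
|u_r|&\le C\ea(1+t)^{-1},& |\rho(r(x,t),t)-\br(x)|&\le C\ea(1+t)^{-1/(\ga-\ta)}.
\end{aligned}
\end{equation}

{\rm(iii)} Let $\ta<\ga$, and suppose that $r_0'$ has a limit at $\R$. Let $\Theta$ solve
$$\nu\Theta'=\Theta^{1+\ta}(\Theta^{-\ga}-1),\qquad \Theta(0)=\Pi_*:=r_0'(\R)\,(R(0)/\R)^{2-4\nu_1/\nu},$$
and put $h_*=-(\br^{\ga-1})_x(\R)$. Then, as $t\to\infty$,
\begin{equation}\label{asym}
t^p(R(t)-\R)\to c_*:=\frac1{h_*}\int_0^\infty\big(\Theta(z^{1/p})-1\big)dz,\qquad t^{1+p}\dot R(t)\to-pc_* .
\end{equation}
If $\Pi_*\ne1$, then $c_*\ne0$, and for large $t$ the supremum in $x$ of each quantity in \eqref{rates} is bounded below by a positive multiple of the stated power of $t$.
\end{thm}

For $\ta>\ga$ we use compatibility conditions. We call the data {\it compatible} if there are $w_0=r_0-x$, $w_1=v_0$, $w_2,\dots,w_{13}$ in $Y$ with the following property: when $r=x+\sum_jw_jt^j/j!$ is inserted in the identity of Definition \ref{def}, the left-hand side and its first $11$ time derivatives vanish at $t=0$. Thus $w_j$ is the value of $\pl_t^j(r-x)$ at $t=0$ dictated by the equation. For example, small smooth radial vector fields with compact support in the open ball are compatible data, and for a fixed support $\sum\|w_j\|_Y$ is controlled by their $C^{26}$ norms.

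\begin{thm}\label{thm3}
Let $\ta>\ga$.

{\rm(i)} If the data are compatible and $\ea:=\sum_{j=0}^{13}\|w_j\|_Y\le\ea_0$, then \eqref{lag} has a unique global solution, and $\|r-x\|_Y+\|v\|_Y\le C\ea e^{-ct}$.

{\rm(ii)} If \eqref{lag} has a solution on some time interval, then $r_0'$ has a limit at $\R$, and
$$r_0'(x)-r_0'(\R)=O((\R-x)^\alpha),\qquad\alpha=\min\{1/2,\ n(\ta-\ga)\}.$$
Consequently, there are data with a physical vacuum boundary and arbitrarily small $\sE(0)$ for which no solution exists.
\end{thm}

\begin{rmk}
By Theorems \ref{thm1} and \ref{thm3}(ii), the existence theorem of \cite{LXZ} holds for all $\ga>4/3$ if $\ta\le\ga$, and fails if $\ta>\ga$. The decay exponent for the boundary in \cite{LXZ} equals $p$ up to an arbitrarily small loss when $\ta\le\ga-1$, and is smaller otherwise. The exponents obtained there for $\sup|u|$ and $\sup|u_r|$ are below $3/4$, whereas the true ones are $1+p$ and $1$. The condition $\ga>4/3$ cannot be relaxed. For $\ga=4/3$ the dilations of $\br$ are equilibria with the same mass, and for $6/5<\ga<4/3$ and $\ta=0$ instability is proved in \cite{JT}. We do not claim that the number $13$ in Theorem \ref{thm3} is optimal.
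\end{rmk}

\section{Proof of Theorem \ref{thm1}}
We write
$$a=\br^\ga,\qquad b=\br^\ta,\qquad \mu=a/b,\qquad d=\R-x,\qquad\kappa=n(\ga-\ta).$$
Then $0<n<3$, $\br\asymp d^n$, $a\asymp d^{n+1}$, $\mu\asymp d^\kappa$ and $n\ta+\kappa=n+1$. Section \ref{s31} is valid for all $\ta\ge0$. In the rest of this section $\ta\le\ga$, so that $a\le Cb$.

\subsection{Reformulation and uniqueness}\label{s31}
For $w=r-x$, let
$$Aw=(q,s):=(w_x+2w/x,\ w_x-w/x).$$
Then $\xi=1+(q-s)/3$ and $r_x=1+(q+2s)/3$. Define a function $W$ and a symmetric matrix $B\ge0$, both analytic in $Aw$ near $0$, by
$$W(Aw)=\frac{J^{1-\ga}}{\ga-1}-\frac4\xi+\frac{r_x}{\xi^2},\qquad
B(Aw)A\varphi\cdot A\varphi=J^{1-\ta}\Big[\nu_2\Big(\frac{\varphi_x}{r_x}+\frac{2\varphi}r\Big)^2+\frac43\nu_1\Big(\frac{\varphi_x}{r_x}-\frac\varphi r\Big)^2\Big].$$
For a scalar $z$ and a vector $\sa=(\sa_1,\sa_2)$, put $\langle Mz,\varphi\rangle=\int x^2\br z\varphi$ and $\langle A^*\sa,\varphi\rangle=\int x^2\sa\cdot A\varphi$. The identity in Definition \ref{def} is exactly
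\begin{equation}\label{kv}
Mw_{tt}+A^*\big(aW'(Aw)+bB(Aw)Aw_t\big)=0 .
\end{equation}
A direct computation gives $W'(0)=0$ and
$$P_0:=W''(0)={\rm diag}(\ga-\tfrac43,\ \tfrac43),\qquad B_0:=B(0)={\rm diag}(\nu_2,\ \tfrac43\nu_1).$$
On the line $s=0$ we have $\pl_sW=0$, and $B$ is diagonal. We set
$$K=A^*aP_0A,\qquad L=A^*bB_0A,\qquad W_1(y)=W'(y)-P_0y,$$
and write $K[w]=\langle Kw,\bar w\rangle$, and similarly $L[w]$, $M[w]$. Note that $K[w]\asymp\int x^2a|Aw|^2$. Let $V$ be the completion of $Y$ for this norm. By Hardy's inequality, $M[w]\le CK[w]$, and $V$ is compactly embedded in $L^2(x^2\br\,dx)$.

\begin{lem}\label{korn}
For $m=a$ or $m=b$,
\begin{equation}\label{korn1}
\int x^2m|Aw|^2\le C\int x^2m\,B_0Aw\cdot A\bar w+C\int_{\R/4}^{\R/2}|w|^2 .
\end{equation}
If $w\in V$, $L[w]=0$ and $(\la^2M+K)w=0$ for some $\la\in\mathbb C$, then $w=0$.
\end{lem}
\begin{proof}
If $\nu_2>0$, apply Hardy's inequality to $w/x=x^{-3}\int_0^xx'^2q$. If $\nu_1>0$, apply it to $(w/x)_x=s/x$, integrating from a point of $(\R/4,\R/2)$. In both cases use that $m$ is nonincreasing. This proves \eqref{korn1}. If $L[w]=0$, then $q=0$ or $s=0$, so $w$ is a multiple of $x$. Finally, $(\la^2M+K)x=0$ would give $\la^2=-(3\ga-4)\phi(x)$, and $\phi$ is not constant.
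\end{proof}

Let $\X$ be the Banach algebra of functions $f=f(0)+x^{1/2}\tilde f$ with $\tilde f\in L^\infty$, and let $X=\{F\in\X^2:F_2(0)=0\}$. The map $w\mapsto q$ is an isomorphism from $Y$ onto $\X$, with inverse $w=x^{-2}\int_0^xx'^2q$, and $\|w\|_Y\asymp\|Aw\|_X$. By the properties of $W$ and $B$ on $s=0$, the maps $y\mapsto W'(y)\in X$ and $y\mapsto B(y)\in\mathcal L(X)$ are analytic near $0\in X$.

Since $\sa\cdot A\varphi=(\sa_1+\sa_2)x^{-2}(x^2\varphi)_x-3\sa_2\varphi/x$, we have
\begin{equation}\label{int}
Mz+A^*\sa=0\iff\cS\sa+\int_x^{\R}\br z=0,\qquad \cS\sa:=\sa_1+\sa_2-3\int_x^{\R}\sa_2\frac{dx'}{x'} .
\end{equation}
In particular, $Mz=A^*(a\,\cI z)$ with $\cI z=(a^{-1}\int_x^{\R}\br z,\ 0)$. An integration by parts gives
\begin{equation}\label{H}
\cS(aP_0Aw)=\ga aq-4\cH_aw,\qquad\cS(bB_0Aw)=\nu bq-4\nu_1\cH_bw,
\end{equation}
where $\cH_mw=m(\R)w(\R)/\R-\int_x^{\R}m'w\,dx'/x'$. The weights are nonincreasing, their derivatives are $O(x)$ at the origin, and $\int_x^{\R}\br\le Ca$. Hence, uniformly for all nonzero combinations $m$ of $a$ and $b$ with nonnegative coefficients,
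\begin{equation}\label{bounds}
\|m^{-1}\cS(mF)\|_\X\le C\|F\|_X,\qquad\|m^{-1}\cH_mw\|_\X+\|\cI w\|_X\le C\|w\|_{L^\infty}.
\end{equation}

\begin{lem}\label{uniq}
Let $w,\tilde w$ solve \eqref{kv} on $[t_0,T]$ with right-hand sides $A^*(aF)$, $A^*(a\tilde F)$ and the same data at $t_0$. Suppose that $Aw,A\tilde w$ are small in $L^\infty$ and that $Aw_t,A\tilde w_t$ are bounded. Then
$$\sup_tK[w-\tilde w]\le C'\|F-\tilde F\|^2_{H^1(t_0,T;L^2(x^2a\,dx))},$$
where $C'$ depends on $T-t_0$ and on the bounds for $Aw_t$, $A\tilde w_t$.
\end{lem}
\begin{proof}
The difference $z$ satisfies
$$Mz_{tt}+A^*\big(aPAz+bB(Aw)Az_t+bQAz\big)=A^*\big(a(F-\tilde F)\big).$$
Here $P=\int_0^1W''(A\tilde w+\tau Az)d\tau$ is positive definite, and $P_t$ and $Q$ are bounded. Test with $z_t$ (after mollifying in $t$) and integrate the force term by parts in $t$. By \eqref{korn1}, the dissipation is at least $c\int x^2b|Az_t|^2-CM[z_t]$. Gronwall's inequality for $M[z_t]+\int x^2(aPAz\cdot Az+b|Az|^2)$ gives the result.
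\end{proof}

For any solution, $Aw$ is continuous in $t$ with values in $L^\infty$. Lemma \ref{uniq} and a continuity argument therefore give the uniqueness in Theorems \ref{thm1} and \ref{thm3}.

\subsection{Resolvent estimates}
Let $T(\la)=\la^2M+\la L+K$ and $m_\la=a+|\la|b$. The next lemma is the key estimate for $\ta\le\ga$.

\begin{lem}\label{res}
There is $\da>0$ such that, if $\la=0$ or $|\arg\la|\le\pi/2+\da$, the equation $T(\la)w=A^*(m_\la F)$ has a unique solution $w\in Y$ for each $F\in X$, and $\|w\|_Y\le C\|F\|_X$ with $C$ independent of $\la$.
\end{lem}
\begin{proof}
The proof has four steps. We assume $|\arg\la|\le3\pi/4$ throughout.

{\it Step 1. The integrated equation.} By \eqref{int}--\eqref{bounds}, the equation reads
\begin{equation}\label{star}
(\ga a+\la\nu b)q+\la^2\int_x^{\R}\br w=m_\la\Xi,\qquad\|\Xi\|_\X\le C(\|F\|_X+\|w\|_{L^\infty}),
\end{equation}
where $m_\la\Xi=\cS(m_\la F)+4\cH_aw+4\nu_1\la\cH_bw$. The function $(\ga a+\la\nu b)/m_\la$ and its reciprocal are bounded in $\X$, and $Y$ is compactly embedded in $L^\infty$. So, after division by $m_\la$, the problem is Fredholm of index zero from $Y$ to $\X$. We shall also use, for any $\eta>0$,
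\begin{equation}\label{ehr}
\|w\|_{L^\infty}\le\eta\|w\|_Y+C_\eta M[w]^{1/2}.
\end{equation}

{\it Step 2. Bounded $\la$.} For $|\la|\le\la_0$ with $\la_0$ small, \eqref{korn1} and $M[w]\le CK[w]$ give
$$\int x^2m_\la|Aw|^2\le C|\langle T(\la)w,\bar w\rangle| .$$
Thus $T(\la)$ is injective and $M[w]\le C\|F\|_X^2$. The estimate follows from \eqref{star}, \eqref{bounds} and \eqref{ehr}.

Next let $\la_0\le|\la|\le\Lambda$ and ${\rm Re}\,\la\ge0$, where $\Lambda$ is fixed in Step 3. If $T(\la)w=0$, the real part of $\la^{-1}\langle T(\la)w,\bar w\rangle$ gives $L[w]=0$, and Lemma \ref{korn} gives $w=0$. So the problem is invertible on this compact set. By continuity in $\la$, it is uniformly invertible on a neighborhood, which determines $\da$.

{\it Step 3. Local energy estimates for large $\la$.} Let $|\la|\ge\Lambda$, so that $m_\la\asymp|\la|b$. Put $e(w)=|\la|^2\br|w|^2+m_\la|Aw|^2$. For large $\Lambda$, \eqref{korn1} and $a\le Cb$ give
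\begin{equation}\label{coer}
\int x^2e(w)\le C|\langle T(\la)w,\bar w\rangle| .
\end{equation}
Hence $T(\la)$ is injective, and only the estimate remains. Let $\|F\|_X=1$. If $\chi$ is a cut-off function supported in $[0,\R/2]$ and equal to $1$ near $0$, then $\cS(\chi+x\chi'/3,\,-x\chi'/3)=0$. Subtracting a multiple of this vector from $m_\la F$, we may assume $|F|\le Cx^{1/2}$.

Divide $[0,\R]$ into intervals of equal length for the metric $(\br/b)^{1/2}dx$, the length being between $N|\la|^{-1/2}$ and $2N|\la|^{-1/2}$. In this metric the distances to the two endpoints are comparable to $x$ and $d^{(1+\kappa)/2}$. Hence $x$ and $d$ vary by bounded factors on each interval except the first and the last, and the integrals of $x^3m_\la$ over adjacent intervals are comparable. The constants here do not depend on $N$ or $\la$.

For an interval $I$, let $\tilde I$ be its union with its neighbors. Take a Lipschitz cut-off $\omega$, equal to $1$ on $I$ and supported in $\tilde I$, with $m_\la|\omega'|^2\le CN^{-2}|\la|^2\br$. Testing with $\omega^2\bar w$ and applying \eqref{coer} to $\omega w$, we get
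$$\int_Ix^2e(w)\le C\int_{\tilde I}x^3m_\la+CN^{-2}\int_{\tilde I}x^2e(w).$$
Divide by $\int_Ix^3m_\la$ and take the maximum over $I$. Fix $N$ large enough to absorb the last term, and then $\Lambda$ so large that there are at least three intervals. We obtain
\begin{equation}\label{loc}
\int_Ix^2e(w)\le C\int_Ix^3m_\la\qquad\text{for every }I .
\end{equation}
In particular, $M[w]\le C$.

{\it Step 4. Pointwise estimates for large $\la$.} Put $\Gamma=1+\|w\|_{L^\infty}$ and $P(x)=\la^2\int_x^{\R}\br w$.

On an inner interval $I$ we have $|\la|^2\br|I|^2\asymp m_\la$. By \eqref{loc}, the mean of $|q|$ on $I$ is at most $Cx^{1/2}$, and the oscillation of $P$ on $I$ is at most $Cm_\la x^{1/2}$. The oscillation of $m_\la\Xi$ is at most $C\Gamma m_\la x^{1/2}$. So \eqref{star} gives $|q|\le C\Gamma x^{1/2}$ on $I$.

On the first interval $I=(0,h)$ we have $h\asymp|\la|^{-1/2}$ and $\int_I|w|^2\le C\int_Ix^2|Aw|^2\le Ch^4$. Hence $|P(x)-P(0)|\le C|\la|x^{1/2}$. From \eqref{star} and \eqref{loc} it follows that $|q(0)|\le C\Gamma h^{1/2}$ and $|q(x)-q(0)|\le C\Gamma x^{1/2}$ on $I$.

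On the last interval $I=(\R-h,\R)$ we have $|\la|h^{1+\kappa}\asymp1$. Since $\kappa\ge0$,
$$|P(x)|\le C|\la|^2a\sup_I|w|\le Cm_\la h^{-1}\sup_I|w| .$$
By \eqref{loc}, $\int_I\br|w|^2\le Ch^2\int_I\br$, so $\sup_I|w|\le\eta h\|w_x\|_{L^\infty}+C_\eta h$. Thus $|q|\le C(\Gamma+\eta\|w\|_Y+C_\eta)$ on $I$.

Collecting these bounds and using \eqref{ehr}, we find $\|w\|_Y\le C\eta\|w\|_Y+C_\eta$. Choosing $\eta$ small finishes the proof.
\end{proof}

\subsection{Global existence}
For functions on $(0,\infty)$ with values in a Banach space, define spaces $Z$ and $Z^1$ by
$$\|f\|_Z=\sup_t\|f(t)\|+\sup_{t'<t}\Big(\frac t{t-t'}\Big)^{1/2}\|f(t)-f(t')\|,\qquad\|f\|_{Z^1}=\|f\|_Z+\|(1+t)f_t\|_Z .$$
The spaces $Z(\X)$ and $Z^1(\X)$ are Banach algebras.

\begin{lem}\label{lin}
For $f,g\in Z^1(X)$ and $w_0,v_0\in Y$, the problem
$$Mw_{tt}+Lw_t+Kw+A^*(af+bg_t)=0,\qquad(w,w_t)(0)=(w_0,v_0)$$
has a unique solution in $Z^1(Y)$, and $\|w\|_{Z^1}\le C(\|(f,g)\|_{Z^1}+\|(w_0,v_0)\|_Y)$.
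\end{lem}
\begin{proof}
{\it Step 1.} Let $\cR(\la)\in\mathcal L(X,Y)$ be bounded and holomorphic for $|\arg\la|<\pi/2+\da$. We show that the operator $\cR(\pl_t)$, which multiplies Laplace transforms by $\cR(\la)$, is bounded from $Z(X)$ to $Z(Y)$.

The inverse Laplace transform $k(t)$ of $\cR(\la)/\la$ satisfies $\|k^{(j)}(t)\|\le C_jt^{-j}$, by deformation of the contour. The function $z=\cR(\pl_t)f=\pl_t(k*f)$ is
$$z(t)=k(t)f(t)+\int_0^tk'(t-\tau)(f(\tau)-f(t))d\tau .$$
If $\|f\|_Z\le1$, this gives $\|z(t)\|\le C$. For the H\"older bound it suffices to consider $h=t-t'\le t/4$. The bound is clear for constant $f$, so we may assume $f(t)=0$. Then
\begin{align*}
z(t)-z(t')={}&\int_0^{t'-h}\big(k'(t-\tau)-k'(t'-\tau)\big)f(\tau)d\tau+\int_{t'-h}^tk'(t-\tau)f(\tau)d\tau\\
&-k(h)f(t')-\int_{t'-h}^{t'}k'(t'-\tau)(f(\tau)-f(t'))d\tau ,
\end{align*}
and each term is $O((h/t)^{1/2})$.

{\it Step 2.} Subtracting $w_0+te^{-t}v_0$ from $w$ and using $Mv_0=A^*(a\cI v_0)$, we may assume $w_0=v_0=0$. We may also assume $g(0)=0$. By Lemma \ref{res}, Step 1 applies to
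$$\cR_a(\la)=T(\la)^{-1}A^*a,\qquad\cR_b(\la)=\la T(\la)^{-1}A^*b,$$
and, in a smaller sector, to $\la\cR_a'$ and $\la\cR_b'$. By the Laplace transform, the unique solution is $w=-\cR_a(\pl_t)f-\cR_b(\pl_t)g$. Then $w\in Z$, and $w_t=-\cR_b(\pl_t)(\mu f+g_t)\in Z$. Finally, $tw_t\in Z$ because
$$t\pl_t\cR(\pl_t)f=\cR(\pl_t)(tf_t)-(\la\cR')(\pl_t)f.\qedhere$$
\end{proof}

Lemma \ref{lin} cannot be applied to \eqref{kv} directly, since $Aw_t$ decays only like $1/t$. We first make the viscous force an exact time derivative, as in \cite{LXZ}. Put
$$k=4\nu_1\ta/\nu,\qquad\Pi=J\xi^{-4\nu_1/\nu},\qquad\beta(z)=\int_1^z\tau^{-1-\ta}d\tau .$$
Then $\xi^k\rho^\ta(\nu J_t/J-4\nu_1v/r)=\nu b\beta(\Pi)_t$. Multiplying \eqref{lag} by $\xi^k$ gives the equivalent problem
\begin{equation}\label{exact}
M(\xi^{k-2}v_t)+A^*\sa=0,\qquad\sa=a\Phi^e+b\,\pl_t\Phi^v,
\end{equation}
where
\begin{align*}
\Phi^e_1+\Phi^e_2&=\xi^k(\xi^{-4}-J^{-\ga}),&3\Phi^e_2&=\xi^{k-1}s\,[(4-k)\xi^{-4}+kJ^{-\ga}],\\
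\Phi^v_1+\Phi^v_2&=\nu\beta(\Pi),&3\Phi^v_2&=4\nu_1\Pi^{-\ta}s/\xi .
\end{align*}
For later use we record its integrated form:
\begin{equation}\label{ode}
\nu\beta(\Pi)_t=\mu\xi^k(J^{-\ga}-\xi^{-4})+\frac1b\int_x^{\R}\Big(\frac{3\sa_2}{x'}-\br\xi^{k-2}v_t\Big)dx' .
\end{equation}

We take $U=x\int_1^\xi\tau^{k-2}d\tau$ as the new unknown. The map $w\mapsto U$ is an analytic diffeomorphism near $0\in Y$, tangent to the identity, and
$$U_t=\xi^{k-2}v,\qquad \xi^{k-2}v_t=U_{tt}-(k-2)\xi^{1-k}U_t^2/x .$$
Moreover, $\Phi^e=P_0AU+f(AU)$ and $\Phi^v=B_0AU+g(AU)$. Here $f$ and $g$ are analytic, vanish to second order at $0$, and have second components which vanish on $s=0$.

For complex $\omega$ with $|\omega-1|\le\da$, consider the problem obtained by dilating time by $\omega$:
\begin{equation}\label{om}
MU_{tt}+A^*\big(\omega^2a\Phi^e+\omega b\,\pl_t\Phi^v\big)=(k-2)M(\xi^{1-k}U_t^2/x),\qquad(U,U_t)(0)=(U_0,\omega U_1).
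\end{equation}
Here $(U_0,U_1)$ corresponds to $(r_0,v_0)$ and has size $O(\ea)$ in $Y$. The right-hand side equals $A^*(b\,\pl_tG)$, with
$$G=(k-2)\int_0^t\mu\,\cI(\xi^{1-k}U_t^2/x)\,d\tau .$$
Since $(1+t)^2U_t^2/x\in Z(L^\infty)$, we have $\|G\|_{Z^1}\le C\|U\|_{Z^1}^2$. Therefore \eqref{om} has the form of Lemma \ref{lin}. Its forcing terms are holomorphic in $(U,\omega)$, and on a small ball of $Z^1(Y)$ their Lipschitz constant in $U$ is $O(\da+\|U\|_{Z^1})$.

For small $\da$ and $\ea$, the contraction principle gives a solution $U^\omega$ with $\|U^\omega\|_{Z^1}\le C\ea$. It is unique in a fixed ball and holomorphic in $\omega$. For real $\omega$, uniqueness gives $U^\omega(t)=U^1(\omega t)$. Hence $U^1$, and with it $w$, extends holomorphically to a sector with values in $Y$. After decreasing $\da$,
\begin{equation}\label{sector}
\|w(t)\|_Y+(1+|t|)\|w_t(t)\|_Y\le C\ea\qquad\text{for }|\arg t|<\da .
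\end{equation}
Thus $w$ is a solution, \eqref{basic} holds, and \eqref{kv} is valid in the sector by analytic continuation.

\subsection{Strong solutions}
Suppose that $\ea_1:=\sE(0)^{1/2}$ is small. Write $w_2=v_t(\cdot,0)$ and $\|z\|_0=\|\br^{1/2}z\|_{L^2}$. The proof of the second part of Theorem \ref{thm1} has three steps.

{\it Step 1. The data.} The norm of $q(\cdot,0)$ in $H^1(0,\R/2)$ is $O(\ea_1)$, so $\|r_0-x\|_Y\le C\ea_1$. Equation \eqref{lag} can be written as
\begin{equation}\label{flux}
\nu(\rho^\ta J_t/J)_x=\br\xi^{-2}v_t+(\rho^\ga)_x-\xi^{-4}a'+4\nu_1(\rho^\ta)_xv/r .
\end{equation}
At $t=0$ this shows that $J_t=x^{-2}(x^2\xi^2v_0)_x$ is $O(\ea_1)$ in $H^1(0,\R/2)$. Hence $\xi^2v_0$, and so $v_0$, is $O(\ea_1)$ in $Y$. This proves $\ea\le C\ea_1$.

{\it Step 2. The acceleration.} For real $z\in Y$, \eqref{H} gives
$$\int\cS(bB_0Az)z_x=\nu\int b\Big(z_x^2+\frac{z^2}{x^2}\Big)+(\nu-4\nu_1)\Big(\frac{bz^2}x\Big|_{x=\R}-\int\frac{b'z^2}x\Big)\ge c\int b|Az|^2-C\|z\|_0^2 .$$
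In the last inequality, the boundary terms are of lower order by Hardy's inequality. Also $|\int\cS(bF)z_x|\le C\int b|F||Az|$.

Write \eqref{kv} in the form \eqref{int}, subtract the equations at times $t+h$ and $t$, and multiply by $z_x$, where $z=v(t+h)-v(t)$. Using \eqref{basic} and $a\le Cb$, we get
$$\tfrac d{dt}\|z\|_0^2\le C\|z\|_0^2+C\ea^2h^2 .$$
In the same way, $z=v(t)-v_0$ satisfies $\frac d{dt}\|z\|_0^2\le2\|w_2\|_0\|z\|_0+C\|z\|_0^2+C\ea^2t^2$. Thus $\|v(h)-v_0\|_0\le h(\|w_2\|_0+o(1))$. Letting $h\to0$, we find
$$\|v_t(t)\|_0^2\le e^{Ct}(\|w_2\|_0^2+C\ea^2t).$$
By \eqref{kv}, $v_t(t)$ converges weakly to $w_2$ as $t\to0$, so it converges strongly. For $t\ge1$, \eqref{sector} gives $\|v_t\|_Y\le C\ea t^{-2}$. Hence $\br^{1/2}v\in C^1([0,\infty);L^2)$ and $\|v_t\|_0\le C\ea_1(1+t)^{-2}$.

{\it Step 3. Second derivatives.} For fixed $x$, \eqref{ode} is an ordinary differential equation for $\Pi$. Its coefficients and data are in $H^1_{loc}(0,\R)$ with respect to $x$. By difference quotients, the same holds for $\Pi$ and $\Pi_t$, and so for $J$ and $J_t$. By \eqref{flux}, $j=\xi^k\beta(J)_x$ satisfies
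$$\nu j_t+\ga\mu J^{\ta-\ga}j=\frac{\xi^k}b\Big[\frac{\br v_t}{\xi^2}+a'(J^{-\ga}-\xi^{-4})-b'J^{-\ta}\Big(\nu\frac{J_t}J-4\nu_1\frac vr\Big)\Big].$$
The right-hand side is bounded by $C\br|v_t|/a+C\ea d^{-1}(\mu+(1+t)^{-1})$. Since
$$\int_0^te^{-c\mu(t-\tau)}\big(\mu+(1+\tau)^{-1}\big)d\tau\le C(1+|\log d|),$$
we obtain
$$\br^{\ga-1/2}|j(t)|\le\br^{\ga-1/2}|j(0)|+C\int_0^\infty\br^{1/2}|v_t|\,dt+C\ea\,d^{n/2}(1+|\log d|).$$
So $\|\br^{\ga-1/2}J_x\|_{L^2}\le C\ea_1$. The identities $(\xi^3)_x=3x^{-4}\int_0^xx'^3J_x$ and $r_x=J/\xi^2$, with Hardy's inequality, give the same bound for $\xi_x$ and $r_{xx}$. The equation for $j_t$ then gives $v\in H^2_{loc}([0,\R))$, locally uniformly in time. Theorem \ref{thm1} is proved. \hfill$\Box$

\section{Nonlinear Asymptotic Stability}
In this section we prove Theorem \ref{thm2}. In the sector of \eqref{sector} we write \eqref{kv} as a static equation,
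\begin{equation}\label{static}
Kw+A^*\sa=0,\qquad\sa=aW_1(Aw)+bB(Aw)Aw_t+a\cI w_{tt},
\end{equation}
and estimate the time derivatives by Cauchy's formula. The sector will be narrowed finitely many times without comment.

If $\ta=\ga$, Lemma \ref{res} with $\la=0$ gives $\|w\|_Y\le C(\|w_t\|_Y+\|w_{tt}\|_Y)$. By Cauchy's estimates there is a fixed $\varrho$ such that $\|w(t)\|_Y\le\frac12\sup_{|t'-t|\le\varrho}\|w(t')\|_Y$ whenever this disc lies in the sector. Iterating $[c|t|]$ times, and using Cauchy's estimate once more for $w_t$, we obtain (i).

From now on $\ta<\ga$, so that $\kappa=1/p$. Put $\|\sa\|_*=\|\sa\|_{X(0,\R/2)}+\|\sa\|_{L^1(\R/2,\R)}$.

\begin{lem}\label{L1}
If $w\in Y$, $\sa\in X$ and $Kw+A^*\sa=0$, then
$$\|aAw\|_*\le C\|\sa\|_*,\qquad a|Aw|\le C(|\sa|+\|\sa\|_*).$$
\end{lem}
\begin{proof}
By Lemma \ref{res}, there is $z\in Y$ with $Kz=M(\bar w/|w|)$ and $\|z\|_Y\le C$; the quotient is taken to be $0$ where $w=0$. Hence
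$$\int x^2\br|w|=\langle Kw,z\rangle=-\int x^2\sa\cdot Az\le C\|\sa\|_* .$$
By \eqref{H} and \eqref{le}, $\ga aq=4\int_x^{\R}\phi\br w-\cS\sa$. So $\|q\|_{\X(0,\R/2)}\le C(\|\sa\|_*+\|w\|_{L^\infty(0,\R/2)})$. The last term is at most $\eta\|q\|_{L^\infty(0,\R/2)}+C_\eta\int x^2\br|w|$, so that $\|q\|_{\X(0,\R/2)}\le C\|\sa\|_*$. It follows that $a|q|\le C(|\sa|+\|\sa\|_*)$ on $(0,\R)$. Finally, $a|w|\le\int_0^xa|q|\le C\|\sa\|_*$.
\end{proof}

{\it Step 1. Decay in $L^1$.} Let $\Lambda(t)=\|aAw(t)\|_*$ and $m=(n+2)p$. For $z\in Y$ and $\vartheta\ge1$,
\begin{equation}\label{tub}
\|a\cI z\|_*+\int\br|z|\le C\|aAz\|_*,\qquad\|bAz\|_*\le C\big(\vartheta\|aAz\|_*+\vartheta^{1-m}\|z\|_Y\big).
\end{equation}
The first inequality follows from $|z|\le\int_0^x|Az|$. For the second, note that $b\le\vartheta a$ where $\mu\ge1/\vartheta$. On the remaining set $d\le C\vartheta^{-p}$, and the integral of $b$ there is at most $C\vartheta^{-(n\ta+1)p}=C\vartheta^{1-m}$. Since $\|aW_1(Aw)\|_*\le C\ea\Lambda$, Lemma \ref{L1} gives
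\begin{equation}\label{Lam}
\Lambda+\|\sa\|_*\le C\big(\vartheta\|aAw_t\|_*+\vartheta^{1-m}\|w_t\|_Y+\|aAw_{tt}\|_*\big).
\end{equation}

Let $D$ be a disc in the sector, $\varrho(t)$ the distance to $\pl D$, and $\Lambda^*=\sup_D\varrho^m\Lambda<\infty$. Cauchy's estimates on discs of radius $\varrho/2$ give $\|aA\pl_t^jw\|_*\le C\varrho^{-m-j}\Lambda^*$ for $j=1,2$, and $\|w_t\|_Y\le C\ea/\varrho$. Where $\varrho\ge1/\eta$, we take $\vartheta=\eta\varrho$ in \eqref{Lam} and get
$$\varrho^m\Lambda\le C\eta\Lambda^*+C\eta^{1-m}\ea .$$
Elsewhere $\varrho^m\Lambda\le C\eta^{-m}\ea$. Choosing $\eta$ small gives $\Lambda^*\le C\ea$, with $C$ independent of $D$. Hence $\Lambda(t)\le C\ea|t|^{-m}$. Using \eqref{Lam} with $\vartheta=|t|$, and \eqref{tub}, we conclude that
$$\|\sa\|_*+\int\br|w_{tt}|\le C\ea|t|^{-m}\qquad\text{for }|t|\ge1/2 .$$

{\it Step 2. Pointwise decay.} The second estimate of Lemma \ref{L1} now gives
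$$|Aw(x,t)|\le C\mu^{-1}|Aw_t(x,t)|+C\ea|t|^{-m}/a .$$
Fix $t_0\ge1$ and $x$, and let $f(\varrho)=\sup_{|t-t_0|\le\varrho}|Aw(x,t)|$ for $\varrho\le\da t_0$. By \eqref{sector}, $f\le C\ea$. By Cauchy's estimate,
$$f(\varrho)\le\tfrac12f(\varrho+C/\mu)+C\ea t_0^{-m}/a\qquad\text{if }\varrho+C/\mu\le\da t_0 .$$
Iterating $[c\mu t_0]$ times, we find $f(\da t_0/2)\le C\ea(e^{-c\mu t_0}+t_0^{-m}/a)$. Here $t_0^{-m}\asymp\ell^{n+2}$. For $d\le\ell$ the exponential is bounded below and $f\le C\ea$, so $a$ may be replaced by $(d+\ell)^{n+1}$. Another application of Cauchy's estimate gives the same bound for $t_0Aw_t$. This proves \eqref{point} for $t\ge1$; for $t\le1$ it follows from \eqref{basic}.

The expression in braces in \eqref{point} is $O(\ell)$ on $(0,\R/2)$, and its integral in $x$ is $O(\ell)$. Its product with $\br$ is $O(\ell^n)$. These facts give \eqref{rates}.

{\it Step 3. The surface layer.} In \eqref{ode} we use \eqref{rates} and the formula for $\xi^{k-2}v_t$. For $x\ge\R/2$ this gives
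$$\pl_t\Big(\nu\beta(\Pi)+\frac1b\int_x^{\R}\br U_t\Big)=\mu(\Pi^{-\ga}-1)+O\Big(\mu\ell(t)+\mu d+\frac d{1+t}+\frac\mu{(1+t)^2}\Big),$$
and $b^{-1}\int_x^{\R}\br U_t=O(\mu)$. Let $x=\R-zT^{-p}/h_*$ and $t=\tau T$, with $0\le\tau\le2$ and $z$ in a compact subset of $(0,\infty)$. As $T\to\infty$, we have $\mu T\to z^{1/p}$ and $\Pi(x,0)\to\Pi_*$, and the time integral of the error over $[0,2T]$ tends to $0$. Gronwall's inequality gives, uniformly in $(z,\tau)$,
\begin{equation}\label{prof}
\Pi(\R-zT^{-p}/h_*,\ \tau T)\to\Theta(\tau z^{1/p}).
\end{equation}
Since $\xi\to1$, $J$ has the same limit for $\tau>0$. Now $R(t)^3-\R^3=3\int x^2(J-1)$, and \eqref{point} provides a dominating function in $z$. This proves the first limit in \eqref{asym}.

By \eqref{point} and analyticity, $T^p(R(\tau T)-\R)$ and the left-hand side of \eqref{prof} have bounded second derivatives in $\tau$ near $1$. So both limits may be differentiated at $\tau=1$. This gives the second limit in \eqref{asym}. At $x=\R-zt^{-p}/h_*$ it also gives
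$$tu_r\to z^{1/p}(\Theta'/\Theta)(z^{1/p}),\qquad t^{np}(\rho-\br)\to z^n\big(1/\Theta(z^{1/p})-1\big).$$
If $\Pi_*\ne1$, then $\Theta-1$ and $\Theta'$ never vanish, so these limits and $c_*$ are nonzero. Theorem \ref{thm2} is proved. \hfill$\Box$

\section{Proof of Theorem \ref{thm3}}
In this section $\ta>\ga$, so that $b\le Ca$.

\subsection{A necessary condition for existence}
Let $r$ be a solution on $[0,T]$; constants in this subsection may depend on it. The stress in \eqref{kv} satisfies $\sa_2=O(a)$ and $\sa_1+\sa_2=a\Gamma+O(b)$, where $\Gamma=\xi^{-2}-\xi^2J^{-\ga}$. For Lipschitz $z$, \eqref{le} gives $a^{-1}\int_x^{\R}\br z=z(\R)/(\R\phi(\R))+O(d)$. Integrate \eqref{int} over $(0,t)$ and divide by $at$. Since $\Gamma$ is Lipschitz in time,
$$\Gamma(x,0)=-\frac{v(\R,t)-v_0(\R)}{t\R\phi(\R)}+O\big(t+d/t+d^{n(\ta-\ga)}\big).$$
The first term on the right does not depend on $x$. Taking $t=d^{1/2}$, we see that the essential oscillation of $\Gamma(\cdot,0)$ on $(\R-d,\R)$ is $O(d^\alpha)$. The same is then true of $r_0'$.

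Now take $v_0=0$ and $r_0'=1+\ea\chi d^{\alpha/2}$, where $\chi$ is a cut-off function equal to $1$ near $\R$ and to $0$ near the origin. Then $v_t(\cdot,0)=O(\ea)$ and $\sE(0)\le C\ea^2$. Also $\rho_0^{\ga-1}$ is $C^1$ up to the boundary, with nonzero slope there. But the necessary condition fails. This proves (ii).

\subsection{Linear decay}
Equip $V\times L^2(x^2\br\,dx)$ with the norm $(K[w]+M[v])^{1/2}$. By the Lax-Milgram and Lumer-Phillips theorems, $\mathcal A(w,v)=(v,-M^{-1}(Kw+Lv))$, with its natural domain, generates a contraction semigroup on this space.

\begin{lem}\label{exp}
The semigroup $e^{t\mathcal A}$ decays exponentially.
\end{lem}
\begin{proof}
By the Gearhart-Pr\"uss theorem \cite{Pr}, a contraction semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded on $i\mathbb R$. Spectral points on $i\mathbb R$ are approximate eigenvalues. So it suffices to exclude sequences $\tau\in\mathbb R$, $(w,v)\in D(\mathcal A)$ with $K[w]+M[v]=2$ and
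\begin{equation}\label{seq}
f:=i\tau w-v\to0\ \text{ in }V,\qquad i\tau Mv+A^*\sa=Mg,\qquad M[g]\to0,
\end{equation}
where $\sa=aP_0Aw+bB_0Av$. We omit the index of the sequence. Testing with $\bar v$ and with $\bar w$ gives $L[v]\to0$ and $K[w]-M[v]\to0$. Hence $K[w]\to1$ and $M[v]\to1$.

{\it Step 1. Concentration at the boundary.} If $\tau$ has a bounded subsequence, the compact embedding of $V$ yields a nonzero limit $w$ with $L[w]=0$ and $(K-\tau^2M)w=0$. This contradicts Lemma \ref{korn}. So $|\tau|\to\infty$. Then $M[w]\to0$, and $v\to0$ weakly by \eqref{seq}. By \eqref{korn1} and local compactness,
\begin{equation}\label{conc}
\int x^2b\big(|Av|^2+\tau^2|Aw|^2\big)\to0 .
\end{equation}
Thus both energies concentrate at $x=\R$. For a cut-off function $\chi$ supported in $(\R/2,\R]$ and equal to $1$ near $\R$,
\begin{equation}\label{equi}
\ga\int\chi a|w_x|^2\to\R^{-2},\qquad\int\chi\br|v|^2\to\R^{-2}.
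\end{equation}

{\it Step 2. We show that $\Gamma^2:=\tau^2\int x^2b|v|^2\to0$.} The function $h=b/\br$ satisfies $ah\le Cb$ and $|h'|\le Cb/a$. Test \eqref{seq} with $\tau h\bar v$ and take imaginary parts. The term $hbB_0Av\cdot A\bar v$ is real, so
$$\Gamma^2\le C\Gamma M[g]^{1/2}+C\int x^2b|\tau Aw||Av|+C\Gamma\Big(\int x^2b(|Aw|^2+|Av|^2)\Big)^{1/2}.$$
The claim follows from \eqref{conc}.

{\it Step 3. A multiplier identity.} Put $S=\sa_1+\sa_2=a(\ga w_x+(2\ga-4)w/x)+O(b|Av|)$. Then $\br(i\tau v-g)=S_x+3\sa_2/x$. Multiply by $\chi\bar S/\br$, integrate, and take real parts. The boundary terms that arise are bounded by $Cd(|S|^2/a+\br|v|^2)$. They vanish along a sequence $x\to\R$, because the expression in parentheses is integrable.

Let $g_*=\R\phi(\R)$. On the left, the viscous part of $S$ contributes $o(1)$, by Step 2 and \eqref{conc}. In the elastic part we use $i\tau w=v+f$. By concentration and \eqref{equi}, the left-hand side equals
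$$-\ga\,{\rm Re}\int\chi av\bar v_x+o(1)=\frac\ga2\int(\chi a)'|v|^2+o(1)\longrightarrow-\frac{\ga g_*}{2\R^2}.$$
On the right, $\int\chi|\sa|^2/\br\le C\int\chi d|\sa|^2/a\to0$, and $(1/\br)'=x\phi/(\ga a)$. So the right-hand side equals
$$-\frac12\int(\chi/\br)'|S|^2+o(1)=-\frac{\ga g_*}2\int\chi a|w_x|^2+o(1)\longrightarrow-\frac{g_*}{2\R^2}.$$
Since $\ga\ne1$, this is a contradiction.
\end{proof}

\subsection{Global existence and exponential decay}
We first replace the data by a force. Let $w^*=\chi(t)\sum_jw_jt^j/j!$, where $\chi$ is smooth, $\chi=0$ for $t\le-1$ and $\chi=1$ for $t\ge-1/2$. By \eqref{int} and \eqref{bounds}, the left-hand side of \eqref{kv} at $w^*$ equals $A^*(aG)$, where $G=(G_1,0)$ is smooth in $t$ with values in $X$. We keep this $G$ for $t\le0$ and set $G=0$ for $t>0$. By compatibility, $G\in C^{11}(\mathbb R;X)$, with norm $O(\ea)$ and support in $[-1,0]$. It suffices to solve \eqref{kv} with right-hand side $A^*(aG)$ and $w=0$ for $t\le-1$. Indeed, Lemma \ref{uniq} then gives $w=w^*$ for $t\le0$.

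For small $\eta>0$, put $b_\eta=b+\eta a$ and $y=Aw$, and consider the approximate problem
\begin{equation}\label{app}
z+\eta z_t=w_t,\qquad Mz_t+A^*\big(aW'(y)+b_\eta B(y)y_t\big)=A^*(aG),\qquad w=z=0\ \text{ for }t\le-1 .
\end{equation}
Substituting $z_t=(w_t-z)/\eta$ gives a linear equation for $w_t$, with operator $\eta^{-1}M+A^*b_\eta B(y)A$. This operator is injective, because $B\ge0$. By \eqref{H} and \eqref{bounds}, its integrated form divided by $b_\eta$ is the sum of the isomorphism $\nu q$, a term of norm at most $C\|w\|_Y$, and a compact term. So it is invertible when $\|w\|_Y$ is below a threshold independent of $\eta$. Thus \eqref{app} is an ordinary differential equation in $Y\times Y$. Its solution is $C^{12}$ in time, and continues as long as $w$ and $w_t$ stay small in $Y$.

Choose $\da>0$ so small that $9\da$ is less than the decay rate in Lemma \ref{exp}, and $4\da\nu b_\eta\le\ga a$. For $T$ in the interval of existence, let
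$$|f|_{j,\varsigma}^2=\sum_{i\le j}\int_{-\infty}^Te^{2\varsigma t}|\pl_t^if|^2dt,\qquad E_j^2=\int x^2a\,|y(x,\cdot)|^2_{j,(9-j)\da}\,dx\quad(0\le j\le10).$$
Let $H$ be the Banach algebra of functions which vanish for $t\le-1$, with norm $|\cdot|_{2,2\da}$. Let $X(H)$ be the space $X$ with values in $H$, and put $\cN=\|y\|_{X(H)}$. Then $\cN$ is continuous in $T$, and
\begin{equation}\label{sob}
\sup_{t\le T}e^{2\da t}(\|w\|_Y+\|w_t\|_Y)\le C\cN .
\end{equation}
Interpolation on unit time intervals and H\"older's inequality give
\begin{equation}\label{interp}
E_j\le CE_0^{1-j/10}E_{10}^{j/10}.
\end{equation}

\begin{lem}\label{apr}
There are $\ea_1,C>0$, independent of $T$ and $\eta$, with the following property. For each $T_0$ there is $\eta_0>0$ such that, if $T\le T_0$, $\eta\le\eta_0$ and $\cN\le\ea_1$, then $E_{10}+\cN\le C\ea$.
\end{lem}
\begin{proof}
The proof has three steps.

{\it Step 1. We show that $E_{10}\le C\ea$.} For $j\le10$, the functions $w^j=\pl_t^jw$ and $z^j=\pl_t^jz$ satisfy
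$$Mz^j_t+A^*\big(aPAw^j+b_\eta B(y)Aw^j_t+af+b_\eta g\big)=0 .$$
Here $P=W''(y)$ if $j\ge1$ and $P=\int_0^1W''(\tau y)d\tau$ if $j=0$, while $f+\pl_t^jG$ and $g$ are commutators. The commutators, and the time derivative of the first one, are sums of products of at least two time derivatives of $y$. These products have total order at most $11$ and bounded coefficients. The Gagliardo-Nirenberg inequality on unit intervals and \eqref{sob} give, for each $x$,
$$|f|_{1,-\da}+|g|_{0,-\da}\le C\cN|y|_{10,-\da}+C\ea .$$
Testing with $w^j_t=z^j+\eta z^j_t$ yields
\begin{align*}
&\frac d{dt}\Big\{M[z^j]+\int x^2a(PAw^j+2f)\cdot Aw^j\Big\}+2\eta M[z^j_t]+2\int x^2b_\eta B(y)Aw^j_t\cdot Aw^j_t\\
&\qquad=\int x^2\big\{a(P_tAw^j+2f_t)\cdot Aw^j-2b_\eta g\cdot Aw^j_t\big\}.
\end{align*}
Multiply by $e^{-2\da t}$ and integrate over $(-\infty,T)$. The weight produces $2\da$ times the expression in braces. By \eqref{korn1}, for small $\ea_1$, the term $\da M[z^j]$ and the two dissipative terms together control $c\da\int x^2b_\eta|Aw^j_t|^2$, which absorbs the term with $g$. The boundary term at $T$ is at least $-C\int x^2a|f|^2_{1,-\da}$. Since $|P_t|\le C\cN$, summing over $j$ gives $E_{10}^2\le C\cN E_{10}^2+C\ea^2$.

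{\it Step 2. We show that $E_0\le C\ea$.} Write \eqref{app} as $Mw_{tt}+Lw_t+Kw+A^*(aF)=0$, where
$$F=W_1(y)+(b/a)(B(y)-B_0)y_t-G+F^\eta,\qquad F^\eta=\eta\big(B(y)y_t-\cI z_{tt}\big).$$
By Hardy's inequality, $\int x^2a|\cI\varphi|^2\le CK[\varphi]$. Also $z=(1+\eta\pl_t)^{-1}w_t$, and $(1+\eta\pl_t)^{-1}$ is uniformly bounded in the norms $|\cdot|_{j,\varsigma}$ used here. Hence
\begin{equation}\label{Feta}
\Big(\int x^2a|F^\eta|_{1,9\da}^2\Big)^{1/2}\le C(T_0)\eta E_{10},
\end{equation}
which is at most $\ea$ if $\eta_0$ is small. By \eqref{sob}, the nonlinear terms in $F$ are bounded in $|\cdot|_{1,9\da}$ by $C\cN|y|_{2,7\da}$.

The pair $\mathcal U=(w+K^{-1}A^*(aF),\ w_t)$ solves $\mathcal U_t=\mathcal A\,\mathcal U+(K^{-1}A^*(aF_t),\ 0)$. Duhamel's formula, Lemma \ref{exp} and Young's inequality give $E_0\le C(\ea+\cN E_2)$. By \eqref{interp} and Step 1, $E_0\le C\ea$. Consequently $E_7\le C\ea$.

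{\it Step 3. We show that $\cN\le C\ea$.} Put $h=b_\eta/a$. It is uniformly bounded in $\X$, and bounded below on $[0,\R/2]$. By \eqref{int} and \eqref{H},
\begin{equation}\label{last}
\ga q+\nu hq_t=\frac1a\Big(4\cH_aw+4\nu_1\cH_{b_\eta}w_t-\int_x^{\R}\br z_t-\cS(a\tilde F)\Big),
\end{equation}
where $\tilde F=W_1(y)+(B(y)-B_0)hy_t-G$. For $f$ vanishing for $t\le-1$, multiplication by $e^{4\da t}f$ and the choice of $\da$ give
$$|f|_{0,2\da}+h|f_t|_{0,2\da}\le C|\ga f+\nu hf_t|_{0,2\da},$$
uniformly in $h$. Apply this to the time derivatives, up to order $2$, of $q(x,\cdot)$ and of $q(x,\cdot)-q(0,\cdot)$. The bounds \eqref{bounds} hold for $H$-valued functions, and $s=q-3w/x$. So the finite quantity $\cN'=\cN+\|hy_t\|_{X(H)}$ satisfies
$$\cN'\le C\sup_x|w(x,\cdot)|_{4,2\da}+C\cN\cN'+C\ea .$$
Next, interpolation in time and H\"older's inequality in $x$ give
$$\sup_x|w|_{4,2\da}\le\int|y|_{4,2\da}\le C\cN^{3/5}\int|y|_{7,2\da}^{2/5}\le C\cN^{3/5}E_7^{2/5}\Big(\int(x^2a)^{-1/4}\Big)^{4/5}.$$
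The last integral is finite because $n<3$. Hence $\cN\le C(E_7+\ea)\le C\ea$.
\end{proof}

Let $\ea$ be small and fix $T_0$. By Lemma \ref{apr} and continuity, for $\eta\le\eta_0$ the solution $w^\eta$ of \eqref{app} exists up to $T_0$, and
$$\|w^\eta\|_Y+\|w^\eta_t\|_Y\le C\ea e^{-2\da t}.$$
It solves \eqref{kv} with right-hand side $A^*(a(G-F^\eta))$. By \eqref{Feta} and Lemma \ref{uniq}, $w^\eta$ converges in $C([-1,T_0];V)$ as $\eta\to0$. Thus $Aw^\eta$ converges boundedly in measure, and $Aw^\eta_t$ converges weakly-$*$. The limit solves \eqref{kv} with right-hand side $A^*(aG)$ and satisfies the same bound. Since $T_0$ is arbitrary and the solution is unique, Theorem \ref{thm3} is proved. \hfill$\Box$

\end{document}
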